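\documentclass[aps,pra,amsmath,amssymb,nofootinbib,notitlepage,10pt]{revtex4-2}
\usepackage{hyperref}
\newcommand{\I}{\mathcal{I}}
\newcommand{\R}{\mathcal{R}}
\begin{document}
\title{The mean galactic rotation curve in stochastic spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If spacetime is classical while matter is quantum, the metric has to fluctuate. Using a two-parameter family of metrics, Oppenheim and Russo found that these fluctuations tie an emergent cosmological constant $\Lambda$ to a linear potential of the size needed to fit galactic rotation curves. Hertzberg and Loeb argued from the Newtonian limit that no such term exists. Here we compute the conditional mean over all static fluctuations, at leading order in the diffusion and with matter that responds to the metric. The mean deviation from Einstein's equation turns out to be the stress of a linear elastic medium. A linear potential is present, and it is attractive for $\Lambda>0$, but its coefficient is set by the gravitational radius of the galaxy in place of the Hubble radius. For a spherical galaxy we solve the problem to all orders in its mass and for any observation made outside it, and show that the mean anomalous density forms no halo. The earlier, larger value is an effect of truncation: it falls at least as fast as the inverse square of the number of terms kept. We also reduce the fully nonlinear path integral over static spherical vacuum metrics to a diffusion with additive noise.
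\end{abstract}
\maketitle

The outer parts of galaxies rotate too fast to be bound by their visible matter~\cite{Rubin}. The standard model of cosmology attributes this to dark matter, and separately attributes the accelerating expansion of the universe to a cosmological constant $\Lambda$. Milgrom noticed that the discrepancy in galaxies sets in at an acceleration of order $\sqrt\Lambda$~\cite{Milgrom} (we set $c=1$), which invites a common explanation. One proposal is the metric of Mannheim and Kazanas~\cite{MK},
\begin{equation}
-g_{tt}=g^{rr}=1-\frac{2G_NM}{r}-\gamma_1r-\gamma_2r^2 ,
\label{eq:MK}
\end{equation}
where we omit a constant. The quadratic term acts as a cosmological constant, and the linear term has been used to fit rotation curves~\cite{MOB}.

Oppenheim and Russo~\cite{OR} suggested that both terms arise as fluctuations in postquantum classical gravity~\cite{Opp,OWD}, where a classical metric diffuses around the solutions of Einstein's equation. They restricted the path integral to the family~\eqref{eq:MK} and found $\gamma_1$ and $\gamma_2$ to be anti-correlated. Given $\gamma_2=\Lambda/3$, their mean is
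\begin{equation}
\gamma_1=-\frac{3(1-4\beta)}{2(5-18\beta)}\,\Lambda R_H ,
\label{eq:OR}
\end{equation}
with $R_H$ the Hubble radius and $\beta$ a dimensionless coupling. This is of the order of Milgrom's acceleration. Hertzberg and Loeb~\cite{HL} objected that no most probable path of the Newtonian action has a linear term, and that fluctuations are uncorrelated with a quadratic term imposed by boundary conditions. The reply in~\cite{OR} is that fixing the coefficients removes their correlation trivially. Later work has treated homogeneous cosmology~\cite{OPP} and two-point functions around flat space~\cite{Grudka,HM,OS}. To our knowledge, the conditional mean around a gravitating body has not been computed.

Here we compute it. The linear term exists, with the sign found in~\cite{OR}, and its coefficient is
\begin{equation}
\gamma_1=-\Gamma\,\Lambda\,G_NM,\qquad
\Gamma=\frac{(1-4\beta)(3-8\beta)}{2(1-3\beta)} .
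\label{eq:main}
\end{equation}
This does not depend on the diffusion constant, on an infrared cut-off, or on the equation of state of the matter. It is a post-Newtonian effect, which is why it is absent in~\cite{HL}. We derive it for a weakly gravitating galaxy of any shape, and for a spherical one of any compactness. We then bound the mean anomalous density at every radius and explain where Eq.~\eqref{eq:OR} comes from.

As in~\cite{OR}, we take the classical limit of the theory, with no bare cosmological constant, and integrate over static metrics $ds^2=-N^2dt^2+h_{ij}dx^idx^j$. The deviation from Einstein's equation is
\begin{equation}
E_{\mu\nu}=G_{\mu\nu}-8\pi G_NT_{\mu\nu},\qquad E=E^\mu{}_\mu ,
\end{equation}
and a geometry has weight $e^{\I}$, where
\begin{equation}
\I=-\alpha\int d^3x\,N\sqrt h\,\big(E^{\mu\nu}E_{\mu\nu}-\beta E^2\big).
\label{eq:action}
\end{equation}
The length $\alpha$ is the inverse diffusion constant, called $D_{0,T}/G_N^2$ in~\cite{OR}. We assume $\beta\le0$, which covers the range used there. Since $E_{ti}=0$, the action is then negative definite. Write $\varrho=-E^t{}_t$ for the anomalous energy density. What acts on slowly moving stars is the combination $\sigma=\varrho+E/2$, because the lapse obeys exactly
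\begin{equation}
D^2N=N\big[4\pi G_N(\rho+T^i{}_i)+\sigma\big],
\label{eq:lapse}
\end{equation}
with $D$ the connection of $h$ and $\rho$ the matter density. A cosmological constant corresponds to $E_{\mu\nu}=-\Lambda g_{\mu\nu}$, for which $\sigma=-\Lambda$.

We model the galaxy as a smooth static solution of Einstein's equation, with its matter well inside a region $V$. In $V$ we expand the action to Gaussian order about this solution, which is the leading order in the diffusion and in the anomalous curvature. We make two assumptions about the matter. First, $T_{\mu\nu}$ is conserved, and the galaxy follows changes of the metric adiabatically. Second, the equilibrium is non-degenerate, so that it has a static linear response to every conserved source.

The Bianchi identity now gives $\nabla^\mu E_{\mu\nu}=0$, and the path integral makes $E_{\mu\nu}$ a white noise on the space of conserved tensors. Suppose we condition on the total anomalous energy in $V$, and on the anomalous traction $E_{ij}n^j$ across its boundary. In Appendix~\ref{app:elastic} we show that the mean of $E_{\mu\nu}$ is
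\begin{equation}
S_{\mu\nu}[\zeta]=-(1-4\beta)\nabla_{(\mu}\zeta_{\nu)}-\beta\,\theta\,g_{\mu\nu},
\qquad \zeta=k_t\,t\,\partial_t+z^i\partial_i,\qquad \theta=\nabla_\mu\zeta^\mu ,
\label{eq:hooke}
\end{equation}
for a constant $k_t$ and a static spatial vector $z$ such that $S[\zeta]$ is conserved. This is Hooke's law, with $\zeta$ the displacement. That a Gaussian weight on divergence-free stresses produces elasticity is known from amorphous solids~\cite{DeGiuli,Namp}. Elastic descriptions of spacetime and dark energy have also been postulated on other grounds~\cite{Paddy,Verlinde}.

Commuting derivatives, the conservation of $S[\zeta]$ becomes the Navier--Lam\'e equation
\begin{equation}
\nabla^\mu\nabla_{[\mu}z_{\nu]}+\frac1b\nabla_\nu\theta+\R_{\nu\mu}z^\mu=k_t\nabla_\nu\ln N,
\qquad b=\frac{1-4\beta}{1-3\beta},
\label{eq:lame}
\end{equation}
where $1\le b<4/3$. The right-hand side comes from the strain of $t\partial_t$, whose mixed components are ${\rm diag}(1,0,0,0)$ and whose divergence is $-\nabla_\nu\ln N$. It is the weight of the medium in the field of the galaxy. Multiply Eq.~\eqref{eq:lame} by $N$ and take its flux through any closed surface around the matter. The first term becomes the curl $D^i(ND_{[i}z_{j]})$ and has no flux, while the Ricci tensor vanishes on the surface. Hence
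\begin{equation}
\oint N\,\partial_n\theta\,dA=b\,k_t\oint\partial_nN\,dA=4\pi b\,k_t\,G_NM ,
\label{eq:gauss}
\end{equation}
with $M$ the Komar mass. The trace of Eq.~\eqref{eq:hooke} is $-\theta$, so the mean of $\sigma$ is
\begin{equation}
\sigma=(1-4\beta)\big(k_t+z^i\partial_i\ln N\big)-\big(\tfrac12-\beta\big)\theta .
\label{eq:sigma}
\end{equation}
Neither equation assumes any spatial symmetry or a weak background.

With no galaxy, the homogeneous and isotropic solutions are $z^i=k_sx^i$. Their energy density and pressure are
\begin{equation}
\varrho_\infty=(1-3\beta)k_t+3\beta k_s,\qquad p_\infty=-\beta k_t-(1-\beta)k_s .
\label{eq:ambient}
\end{equation}
A cosmological constant is thus a uniform dilatation of spacetime, $k_t=k_s=\Lambda$. Now put in a galaxy of any shape, work to first order in its Newtonian potential $\Phi$, and average over a sphere of radius $r$ that encloses it. By Gauss's law, $z^i\partial_i\ln N=k_sr\,\partial_r\Phi$ has average $k_sG_NM/r$. By Eq.~\eqref{eq:gauss}, the average of $\theta$ is a constant minus $bk_tG_NM/r$. The average of $\sigma$ is therefore
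\begin{equation}
\bar\sigma(r)=\sigma_\infty+\Big[(1-4\beta)k_s+\big(\tfrac12-\beta\big)b\,k_t\Big]\frac{G_NM}{r},
\label{eq:tail}
\end{equation}
where $\sigma_\infty$ is the ambient value. For $k_t=k_s=\Lambda$ the bracket equals $\Gamma\Lambda$. By Eq.~\eqref{eq:lapse}, this tail adds $\frac12\Gamma\Lambda G_NMr$ to the Schwarzschild--de Sitter potential, which is Eq.~\eqref{eq:main}.

For a spherical galaxy we can go further (Appendix~\ref{app:sphere}). The energy and the radial traction are then all that the exterior of a ball knows about the spherically averaged fluctuations inside it. Eq.~\eqref{eq:hooke} therefore gives their mean conditional on \emph{any} observation made outside the ball. The Gaussian approximation is needed only inside, so the ball can have a radius of a megaparsec while the fluctuations at the Hubble scale are nonlinear. Eq.~\eqref{eq:lame} can be integrated to all orders in $G_NM$. If the ambient anomaly is a cosmological constant, the mean squared circular speed at large areal radius $r$ is
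\begin{equation}
\langle v^2\rangle=v^2_{\rm SdS}+\tfrac12\Gamma\Lambda G_NM\,r+O(r^0),
\label{eq:curve}
\end{equation}
where $v_{\rm SdS}$ is the Schwarzschild--de Sitter value. The linear terms in $-g_{tt}$ and $g^{rr}$ have opposite signs, so the mean metric lies outside the family~\eqref{eq:MK}.

The same solution controls the interior of the galaxy. Measure the strength of its field by
\begin{equation}
\epsilon=\sup_r\,r\Big|\frac{N'}{N}\Big|+\int_0^\infty\Big(\Big|\frac{N'}{N}\Big|+r|\R_{rr}|\Big)dr ,
\end{equation}
which is of the order of the central potential. If $\epsilon\le1$ and the matter obeys the null energy condition, then for any exterior data and at every radius the mean satisfies
\begin{equation}
|\sigma(r)-\sigma_\infty|\le 2\,\Gamma\,\epsilon\,\max\big(|\varrho_\infty|,|p_\infty|\big).
\label{eq:nohalo}
\end{equation}
The anomalous density does not gather into a halo. For $\beta=-1$, $\epsilon\lesssim10^{-5}$ and ambient values of order $\Lambda$, it varies by at most about $10^{-4}\Lambda$. A halo supporting a flat curve of $200$~km/s would need $\sigma\approx4\times10^4\Lambda$ at $10$~kpc. Likewise, for $M=10^{11}M_\odot$, Eq.~\eqref{eq:main} gives $\gamma_1\approx-10^{-37}\,{\rm m}^{-1}$, more than ten orders of magnitude below Eq.~\eqref{eq:OR}.

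Let us see why Eq.~\eqref{eq:OR} is so much larger. It is argued in~\cite{OR} that further terms $\gamma_3r^3+\dots+\gamma_nr^n$ in Eq.~\eqref{eq:MK} can be integrated out without changing the distribution of $\gamma_1$ and $\gamma_2$. But these coefficients are all correlated, and dropping them amounts to conditioning them to vanish. In Appendix~\ref{app:series} we integrate them out, in the same model and with no added boundary condition, and find
\begin{equation}
\big|\langle\gamma_1|\gamma_2\rangle\big|\le\frac{15\sqrt3}{n^2-1}\,|\gamma_2|\,R_H .
\label{eq:trunc}
\end{equation}
The contribution proportional to $R_H$ vanishes when the truncation is removed.

Since $\Gamma$ grows with $|\beta|$, one might hope to recover a useful linear term by taking $|\beta|\sim10^{10}$. One must then sum all orders in $\beta\Lambda r^2$. In Appendix~\ref{app:dS} we do this for the most probable path around a point mass. In the limit $\beta\to-\infty$ at fixed $\mu^2=-8\beta\Lambda$, and with $u=\mu r$,
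\begin{equation}
v^2=\frac{G_NM}{3r}\Big[1+2(\cos u+u\sin u)+2C(\sin u-u\cos u)\Big],
\label{eq:osc}
\end{equation}
where $C$ is set by exterior data. At the first positive root of $\tan u=u$, namely $u\approx4.49$, the bracket equals $1-2\sqrt{1+u^2}<0$ for every $C$. So if the linear term supplied a tenth of the Newtonian force at $10$~kpc, gravity would be repulsive near $80$~kpc. Satellite galaxies are bound at such distances.

There remains the scatter about the mean. In the weak field, conditional on the exterior of a ball of radius $r_0$, it is
\begin{equation}
{\rm Var}\,v^2(r)=\frac{3-8\beta}{96\pi(1-3\beta)}\,\frac r\alpha\,\Big(1-\frac{r^3}{r_0^3}\Big).
\label{eq:var}
\end{equation}
For $r_0\to\infty$ this agrees with the static limit of the propagator in~\cite{OS}. The value $\alpha\approx8\times10^{24}$~m, which in~\cite{OR} makes the observed $\Lambda$ a typical fluctuation, gives a standard deviation of $6\times10^{-4}$ at $10$~kpc. This is a thousand times the observed $v^2$, in line with the Newtonian estimates of~\cite{HL}. Nonlinearity does not remove the roughness in the spherical model. In Appendix~\ref{app:exact} we show that the vacuum action, with both metric functions free, is exactly that of two white noises. With a flat measure on these, $v^2$ almost surely has quadratic variation
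\begin{equation}
\frac{d[v^2]}{dr}=\frac{1}{96\pi\alpha\,N\,(g^{rr})^{3/2}}\Big[2(2+v^2)^2+\frac{(1-v^2)^2}{1-3\beta}\Big]
\label{eq:qv}
\end{equation}
on any vacuum shell, whatever lies inside or outside it.

We should be clear about what has not been shown. The mean is computed at leading order in the diffusion, so it omits corrections of order $1/\alpha$, among them the entropic force proposed in~\cite{OR}. Dimensional analysis suggests that these shift $v^2$ by an amount of the order of its variance, and hence by much less than its scatter, but this is only an estimate. We condition on exterior data, and do not model any tendency of galaxies to form at special places in the noise. The probabilistic statements also concern static geometries, since the action is indefinite once $E_{ti}\neq0$~\cite{Grudka,OS}. Without that restriction, Eq.~\eqref{eq:hooke} still gives extremal paths of the four-dimensional action.

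Within the static theory, then, a cosmological constant does pull a linear term along with it, but the term is far too weak to replace dark matter. A mechanism that succeeds would need an ingredient absent here, such as the time-dependent production of phantom dark matter studied in~\cite{OPP}.

\begin{thebibliography}{99}
\bibitem{Rubin} V. C. Rubin, W. K. Ford and N. Thonnard, Astrophys. J. \textbf{225}, L107 (1978).
\bibitem{Milgrom} M. Milgrom, Astrophys. J. \textbf{270}, 365 (1983).
\bibitem{MK} P. D. Mannheim and D. Kazanas, Astrophys. J. \textbf{342}, 635 (1989).
\bibitem{MOB} P. D. Mannheim and J. G. O'Brien, Phys. Rev. D \textbf{85}, 124020 (2012).
\bibitem{OR} J. Oppenheim and A. Russo, arXiv:2402.19459.
\bibitem{Opp} J. Oppenheim, Phys. Rev. X \textbf{13}, 041040 (2023).
\bibitem{OWD} J. Oppenheim and Z. Weller-Davies, arXiv:2302.07283.
\bibitem{HL} M. P. Hertzberg and A. Loeb, arXiv:2404.13037.
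\bibitem{OPP} J. Oppenheim, E. Panella and A. Pontzen, arXiv:2407.13820.
\bibitem{Grudka} A. Grudka, T. R. Morris, J. Oppenheim, A. Russo and M. Sajjad, arXiv:2402.17844.
\bibitem{HM} T. Hirotani and A. Matsumura, arXiv:2603.29230.
\bibitem{OS} J. Oppenheim and M. Sajjad, arXiv:2605.05375.
\bibitem{DeGiuli} E. DeGiuli, Phys. Rev. Lett. \textbf{121}, 118001 (2018).
\bibitem{Namp} J. N. Nampoothiri \emph{et al.}, arXiv:2004.02230.
\bibitem{Paddy} T. Padmanabhan, arXiv:gr-qc/0408051.
\bibitem{Verlinde} E. Verlinde, SciPost Phys. \textbf{2}, 016 (2017).
\bibitem{Korn} W. Chen and J. Jost, Calc. Var. \textbf{14}, 517 (2002).
\bibitem{BCH} J. M. Bardeen, B. Carter and S. W. Hawking, Commun. Math. Phys. \textbf{31}, 161 (1973).
\bibitem{Stelle} K. S. Stelle, Gen. Rel. Grav. \textbf{9}, 353 (1978).
\bibitem{AG} L. Alvarez-Gaum\'e \emph{et al.}, arXiv:1505.07657.
\bibitem{Kundt} J. Podolsk\'y, R. \v{S}varc, V. Pravda and A. Pravdov\'a, arXiv:1907.00046.
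\bibitem{BS} V. V. Belokurov and E. T. Shavgulidze, arXiv:2110.06041.
\end{thebibliography}

\appendix

\section{The conditional mean as an elastic stress}
\label{app:elastic}

On static symmetric tensors with $E_{ti}=0$, the action defines the positive inner product
\begin{equation}
(E,\tilde E)=\int_Vd^3x\,N\sqrt h\,\big(E^{\mu\nu}\tilde E_{\mu\nu}-\beta E\tilde E\big).
\end{equation}
Here $V$ is bounded and smooth, and the metric is that of the background. Let $\mathcal C$ be the closed subspace of weakly conserved tensors. At Gaussian order $E_{\mu\nu}$ is linear in the metric perturbation, and by our two assumptions it ranges over $\mathcal C$. Perturbations with $E_{\mu\nu}=0$ do not enter the action, and a linear change of variables has a constant Jacobian. So the variables $(A,E)$, with $A\in\mathcal C$, are centred Gaussians with covariance $(A,\tilde A)/2\alpha$. Around flat space, conserved noise has been discussed in~\cite{HM,OS}. If finitely many $(A_k,E)$ are observed, the conditional mean of $E$ is its orthogonal projection onto the span of the $A_k$. We need to find the $A_k\in\mathcal C$ that represent our observables.

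For any $\zeta$ of the form in Eq.~\eqref{eq:hooke}, we have $S_{\mu\nu}-\beta g_{\mu\nu}S=-(1-4\beta)\nabla_{(\mu}\zeta_{\nu)}$. For conserved $E$, integration by parts then gives
\begin{equation}
-\frac{(S[\zeta],E)}{1-4\beta}=\int_Vd^3x\,N\sqrt h\,E^{\mu\nu}\nabla_\mu\zeta_\nu
=\oint_{\partial V}NE_{ij}z^in^j\,dA-k_t\int_Vd^3x\,N\sqrt h\,\varrho .
\label{eq:pair}
\end{equation}
The right-hand side is the general linear combination of a smeared traction and the total energy. For rough $E$, this identity defines the traction.

The observable is unchanged if we add to $z$ a field $\eta$ that vanishes on $\partial V$. We use this freedom to minimise the norm of $S[\zeta]$. Since $\beta\le0$,
\begin{equation}
(S[\eta],S[\eta])\ge\int_Vd^3x\,N\sqrt h\,D_{(i}\eta_{j)}D^{(i}\eta^{j)} .
\end{equation}
Korn's inequality~\cite{Korn} bounds the right-hand side below by a positive multiple of $\|\eta\|^2_{H^1}$, for $\eta$ vanishing on the boundary. Hence there is a unique minimiser. It obeys $(S[\eta],S[\zeta])=0$ for all such $\eta$, which by the first equality in Eq.~\eqref{eq:pair} says that $S[\zeta]\in\mathcal C$. Each observable is therefore represented by a conserved tensor of the form $S[\zeta]$. These tensors form a linear space, so the conditional mean is one of them. This proves Eq.~\eqref{eq:hooke}.

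The same pairing applies without the static restriction. Let $E=S[\zeta]$ be conserved, for any vector field $\zeta$, and vary the history $(g,T)$ in a compact region while keeping $T$ conserved. The variation of the four-dimensional action is proportional to $\int\sqrt{-g}\,\nabla^\mu\zeta^\nu\,\delta E_{\mu\nu}$, up to terms quadratic in $\zeta$. This vanishes to the same accuracy, since $\nabla^\mu\delta E_{\mu\nu}=O(E)$.

\section{Spherical galaxies}
\label{app:sphere}

On a spherical background, different multipoles are independent at Gaussian order, and the spherical average sees only the monopole. Write
\begin{equation}
ds^2=-e^{2\nu}f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad f=1-\frac{2F(r)}r ,
\end{equation}
and set $p=E^r{}_r$ and $m=G_NM$. The definition of $E_{\mu\nu}$ gives $F'=4\pi G_Nr^2\rho+r^2\varrho/2$. On the background $\nu'=4\pi G_Nr(\rho+T^r{}_r)/f$, with $\nu=0$ and $F=m$ outside the matter. There the circular speed and its perturbation are
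\begin{equation}
v^2=\frac{rN'}{N}=\frac{F+r^3p/2}{r-2F},\qquad
\delta v^2=\frac{\delta F}{rf^2}+\frac{r^2p}{2f}.
\label{eq:dv}
\end{equation}

\subsection*{What the exterior can observe}

During a slow change of the metric, conservation of energy reads
\begin{equation}
\partial_t(\sqrt h\rho)+\tfrac12\sqrt h\,T^{ij}\partial_th_{ij}+N^{-1}\partial_i(\sqrt hN^2j^i)=0,
\end{equation}
with $j^i$ the energy flux. Multiplying by $N$ and integrating over the galaxy removes the flux term and leaves
\begin{equation}
\int dr\,e^\nu r^2\Big[\delta\rho+(\rho+T^r{}_r)\frac{\delta F}{rf}\Big]=0 .
\end{equation}
By the equations for $F'$ and $\nu'$, $4\pi G_N$ times this integrand equals $(e^\nu\delta F)'-e^\nu r^2\varrho/2$. Outside the matter, therefore,
\begin{equation}
\delta F(r)=\frac12\int_0^rds\,e^\nu s^2\varrho .
\label{eq:firstlaw}
\end{equation}
This is a version of the first law for stars~\cite{BCH}. The response of the matter has dropped out.

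Let $V$ be a ball of radius $r_0$. By Eqs.~\eqref{eq:dv} and~\eqref{eq:firstlaw}, the geometry at $r\ge r_0$ determines both the anomalous energy in $V$ and the traction $p(r_0)$. Conversely, a conserved $E_{\mu\nu}$ in $V$ for which both vanish can be extended by zero, and it leaves the exterior geometry unchanged. The action is local, so conditioning on the whole exterior is the same as conditioning on these two numbers. A coarser observation averages over them, and the mean is linear in them. So Eq.~\eqref{eq:hooke} holds for every exterior observation.

\subsection*{The mean}

Take $\zeta=k_tt\partial_t+z(r)\partial_r$, regular at the centre, and let $a=N'/N$. A radial field has no curl, so Eq.~\eqref{eq:lame} and the definition of $\theta$ become
\begin{equation}
\theta'=b\,(k_ta-\R_{rr}z),\qquad
z=\frac{e^{-\nu}}{r^2}\int_0^rds\,e^\nu s^2(\theta-k_t).
\label{eq:ode}
\end{equation}
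The components of Eq.~\eqref{eq:hooke} are
\begin{equation}
\varrho=(1-4\beta)(k_t+za)+\beta\theta,\qquad
p=(1-4\beta)\Big(k_t+za+\frac{2z}r\Big)-(1-3\beta)\theta .
\label{eq:comp}
\end{equation}
Outside the matter, Eq.~\eqref{eq:ode} integrates exactly to
\begin{equation}
\theta=k_t+3k_s+\frac{b\,k_t}{2}\ln\Big(1-\frac{2m}r\Big),
\end{equation}
which defines $k_s$. Continued to large $r$, the solution approaches Eq.~\eqref{eq:ambient}. The pair $(k_t,k_s)$ labels the possible means uniquely. Indeed, if both vanish then $z\propto r^{-2}$ outside, and Eq.~\eqref{eq:pair} with $E=S[\zeta]$ and $r_0\to\infty$ gives $S[\zeta]=0$.

For $k_t=k_s=\Lambda$ we have
\begin{equation}
\theta=4\Lambda-\frac{b\Lambda m}{r}+O(r^{-2}),\qquad z=\Lambda r-\frac{b\Lambda m}2+O(r^{-1}),\qquad a=\frac m{r^2}+O(r^{-3}).
\end{equation}
With $\lambda=(1-4\beta)\Lambda$, Eq.~\eqref{eq:comp} gives
\begin{equation}
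\varrho=\Lambda+b\,\frac{\lambda m}r+O(r^{-2}),\qquad
p=-\Lambda+(2-b)\frac{\lambda m}r+O(r^{-2}).
\label{eq:rhop}
\end{equation}
The constant terms reproduce Schwarzschild--de Sitter. By Eq.~\eqref{eq:firstlaw}, the remainder adds $b\lambda mr^2/4+O(r)$ to $F$, so $g^{rr}$ acquires the linear term $-b\lambda mr/2$. By Eq.~\eqref{eq:dv}, it adds
\begin{equation}
\Big(\frac b4+\frac{2-b}2\Big)\lambda mr+O(r^0)=\frac12\Gamma\Lambda mr+O(r^0)
\end{equation}
to $v^2$. This proves Eq.~\eqref{eq:curve}.

To prove Eq.~\eqref{eq:nohalo}, set
\begin{equation}
k=\max(|k_t|,|k_s|),\qquad \kappa=\max\big(|k_t|,\tfrac13\sup_r|\theta-k_t|\big).
\end{equation}
The null energy condition makes $\nu$ non-decreasing, so the second of Eqs.~\eqref{eq:ode} gives $|z|\le\kappa r$. Integrating the first inward from infinity gives $|\theta-k_t-3k_s|\le b\epsilon\kappa$. Hence $\kappa\le k+b\epsilon\kappa/3$, and since $b\epsilon<4/3$ we get $\kappa\le2k$. Eq.~\eqref{eq:sigma} now yields
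\begin{equation}
|\sigma-\sigma_\infty|\le\Big[(1-4\beta)+\big(\tfrac12-\beta\big)b\Big]\epsilon\kappa\le2\Gamma\epsilon k .
\end{equation}
Finally, inverting Eq.~\eqref{eq:ambient},
\begin{equation}
(1-4\beta)k_t=(1-\beta)\varrho_\infty+3\beta p_\infty,\qquad
(1-4\beta)k_s=-\beta\varrho_\infty-(1-3\beta)p_\infty .
\end{equation}
For $\beta\le0$, the absolute values of the coefficients on each right-hand side add up to $1-4\beta$. Thus $k\le\max(|\varrho_\infty|,|p_\infty|)$, as required.

\subsection*{The variance}

On a flat background, conservation fixes the tangential pressure to be $p+rp'/2$. With $U=\int_0^r\varrho\,s^2ds$ and $W=r^3p$, the action is
\begin{equation}
\I=-4\pi\alpha\int_0^{r_0}\frac{dr}{r^2}\Big[U'^2+\tfrac12W'^2-\beta(W'-U')^2\Big]+2\pi\alpha\,r_0^3\,p(r_0)^2 .
\end{equation}
The exterior fixes $U(r_0)$ and $W(r_0)$. So $(U,W)$ is a Brownian bridge in the variable $r^3/3$, with diffusion matrix
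\begin{equation}
\frac1{8\pi\alpha}\begin{pmatrix}1-\beta&\beta\\ \beta&\frac12-\beta\end{pmatrix}^{-1}.
\end{equation}
The entries of this matrix sum to $(3-8\beta)/[8\pi\alpha(1-3\beta)]$. Since $\delta v^2=(U+W)/2r$, Eq.~\eqref{eq:var} follows.

\section{The power series to all orders}
\label{app:series}

The model of~\cite{OR} sets $\nu=0$ and $F(0)=G_NM$, with vacuum at $r>0$. In terms of $y=F'$, its action is exactly $\I=-8\pi\alpha\,Q[y]$, where
\begin{equation}
Q[y]=\int_0^{R_H}dr\Big[y'^2+\frac{4y^2}{r^2}-2\beta\Big(y'+\frac{2y}r\Big)^2\Big].
\end{equation}
Finite action requires $y(0)=0$, so in the $L^2$ norm Hardy's inequality gives $\|y/r\|\le2\|y'\|$. Integration by parts shows that $\int yy'/r\ge0$. For $\beta\le0$ we thus have
\begin{equation}
(1-2\beta)\|y'\|^2\le Q[y]\le(17-50\beta)\|y'\|^2\le25(1-2\beta)\|y'\|^2 .
\label{eq:equiv}
\end{equation}

If we keep $\gamma_1,\dots,\gamma_n$ with $n\ge2$, then $y'=\gamma_1+3\gamma_2r+\cdots$ is an arbitrary polynomial of degree $n-1$. The variance of a linear functional $\gamma$ under the weight $e^{\I}$ is $(16\pi\alpha)^{-1}\sup\gamma^2/Q$. Expand $y'$ in the orthonormal Legendre polynomials on $[0,R_H]$. The $j$th has squared value $(2j+1)/R_H$ and squared slope $(2j+1)j^2(j+1)^2/R_H^3$ at the origin. Summing over $j<n$,
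\begin{equation}
\sup\frac{\gamma_1^2}{\|y'\|^2}=\frac{n^2}{R_H},\qquad
\sup\frac{(3\gamma_2)^2}{\|y'\|^2}=\frac{n^2(n^2-1)^2}{3R_H^3}.
\end{equation}
By Eq.~\eqref{eq:equiv}, the covariance matrix of the coefficients obeys $\Sigma_{11}/\Sigma_{22}\le25\cdot27\,R_H^2/(n^2-1)^2$. The conditional mean is $\gamma_2\Sigma_{12}/\Sigma_{22}$, and $\Sigma_{12}^2\le\Sigma_{11}\Sigma_{22}$. This proves Eq.~\eqref{eq:trunc}.

We can also dispense with the series. Conditional on the metric at $r\ge r_0$, the mean minimises $Q$ at fixed $y(r_0)$ and $\int_0^{r_0}y\,dr$. It solves
\begin{equation}
(1-2\beta)y''-\frac{4(1-3\beta)}{r^2}\,y={\rm const}.
\end{equation}
The solutions of finite action are combinations of $r^2$ and $r^s$, where $s$ is the positive root of $s(s-1)=4(1-3\beta)/(1-2\beta)$ and lies between $2.5$ and $3$. The mean of $2F/r$ is then $2G_NM/r$ plus multiples of $r^2$ and $r^s$, with no linear term. This model cannot see Eq.~\eqref{eq:main}, since $M$ drops out of its action.

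\section{A point mass in de Sitter space}
\label{app:dS}

Here we find the most probable path to first order in $M$, without expanding in $\Lambda$. This also gives an independent check of $\Gamma$. Let $X_{\mu\nu}=E_{\mu\nu}+\Lambda g_{\mu\nu}$, $\mathcal T_{\mu\nu}=8\pi G_NT_{\mu\nu}$ and $\lambda=(1-4\beta)\Lambda$. Identically,
\begin{equation}
E^{\mu\nu}E_{\mu\nu}-\beta E^2=X^{\mu\nu}X_{\mu\nu}-\beta X^2+2\lambda(\R-2\Lambda+\mathcal T).
\end{equation}
For a particle of fixed rest mass, $\int\sqrt{-g}\,T=-M\int d\tau$, whose variation is $\frac12\int\sqrt{-g}\,T^{\mu\nu}\delta g_{\mu\nu}$. To first order in $M$, the extremal condition is therefore
\begin{equation}
\mathcal G[P]_{\mu\nu}=\lambda\big(X_{\mu\nu}+\tfrac12\mathcal T_{\mu\nu}\big),\qquad P_{\mu\nu}=X_{\mu\nu}-\beta g_{\mu\nu}X .
\end{equation}
The operator $\mathcal G$ is the self-adjoint linearisation of $G_{\mu\nu}+\Lambda g_{\mu\nu}$ about de Sitter space,
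\begin{equation}
2\mathcal G[P]_{\mu\nu}=-\Box P_{\mu\nu}-\nabla_\mu\nabla_\nu P+2\nabla_{(\mu}\nabla^\rho P_{\nu)\rho}
+g_{\mu\nu}\big(\Box P-\nabla^\rho\nabla^\sigma P_{\rho\sigma}\big)+\frac\Lambda3\big(2P_{\mu\nu}+g_{\mu\nu}P\big).
\end{equation}
Using $\nabla^\mu X_{\mu\nu}=0$, we obtain
\begin{equation}
\Box X_{\mu\nu}+(1-2\beta)\big(\nabla_\mu\nabla_\nu-g_{\mu\nu}\Box\big)X
+\tfrac43(1-6\beta)\Lambda\big(X_{\mu\nu}-\tfrac14g_{\mu\nu}X\big)=-\lambda\mathcal T_{\mu\nu},
\label{eq:X}
\end{equation}
with trace $2(1-3\beta)\Box X=\lambda\mathcal T$. The massive spin-two operator on the left is familiar from quadratic gravity~\cite{Stelle,AG}. The source is particular to the present theory.

The leading singularities of a static solution come from the two-derivative terms. In an orthonormal frame, the trace and the $00$ component give
\begin{equation}
X\simeq\frac{b\Lambda m}{r},\qquad X_{00}+(1-2\beta)X\simeq\frac{2\lambda m}r .
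\end{equation}
Hence $X_{00}\simeq b\lambda m/r$ and $\sigma+\Lambda=X_{00}+X/2\simeq\Gamma\Lambda m/r$, in agreement with Eqs.~\eqref{eq:rhop} and~\eqref{eq:tail}.

Now send $\beta\to-\infty$ and $\Lambda\to0$ with $2\lambda\to\mu^2$ fixed. The background becomes flat and $X\to0$, while $(1-2\beta)\Box X\to\mu^2\mathcal T/6$. The $00$ component of Eq.~\eqref{eq:X} and its spherical solutions are
\begin{equation}
(\nabla^2+\mu^2)X_{00}=-\frac{8\pi}{3}\mu^2m\,\delta^3(x),\qquad
X_{00}=\frac{2\mu^2m}{3r}\,(\cos\mu r+C\sin\mu r).
\end{equation}
Integrating Eq.~\eqref{eq:lapse} gives $rv^2=m+\int_0^rX_{00}\,s^2ds$, which is Eq.~\eqref{eq:osc}.

\section{The nonlinear path integral with two metric functions}
\label{app:exact}

Write a general static spherical metric as $ds^2=-N^2dt^2+dl^2+r(l)^2d\Omega^2$. With subscripts $l$ and $x$ denoting derivatives, its sectional curvatures are
\begin{equation}
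K_1=-\frac{N_{ll}}N,\qquad K_2=-\frac{N_lr_l}{Nr},\qquad K_3=-\frac{r_{ll}}r,\qquad K_4=\frac{1-r_l^2}{r^2}.
\end{equation}
The Ricci eigenvalues are $K_1+2K_2$, $K_1+2K_3$ and, twice, $K_2+K_3+K_4$. It follows that
\begin{equation}
\R^{\mu\nu}\R_{\mu\nu}-\tfrac13\R^2=\tfrac23(K_1+K_4-K_2-K_3)^2-4(K_1K_4+2K_2K_3).
\end{equation}
The last term contributes only at the boundary, since $Nr^2(K_1K_4+2K_2K_3)=-[N_l(1-r_l^2)]_l$.

We pass to the conformal variables used for the classical solutions of quadratic gravity~\cite{MK,Kundt},
\begin{equation}
dx=\frac{N\,dl}{r^2},\qquad B=\frac{N^2}{r^2},\qquad w=\frac{B\,r_x}r .
\end{equation}
Then $Nr^2dl=r^4dx$, $g^{rr}=w^2/B$, and
\begin{equation}
r^2K_1=-w_x-\frac{B_{xx}}2,\quad r^2K_2=-\frac{w^2}B-\frac{wB_x}{2B},\quad
r^2K_3=-w_x+\frac{wB_x}{2B},\quad r^2K_4=1-\frac{w^2}B .
\end{equation}
Up to boundary terms, the action of a vacuum shell is exactly
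\begin{equation}
\I=-4\pi\alpha\int dx\Big[\frac{\xi_1^2}6+\Big(\frac13-\beta\Big)\xi_2^2\Big],
\end{equation}
where $\xi_1$ and $\xi_2=r^2\R$ are related to the metric by
\begin{equation}
B_{xx}=2+\xi_1,\qquad w_x=-\frac{w^2}B-\frac{\xi_1+\xi_2}6 .
\label{eq:sde}
\end{equation}
So $\xi_1$ and $\xi_2$ are independent white noises, of intensities $3/(4\pi\alpha)$ and $3/[8\pi\alpha(1-3\beta)]$. Eq.~\eqref{eq:sde} is a diffusion with additive noise, which we follow as long as $B>0$ and $w$ is finite and non-zero. The choice of discretisation changes the Jacobian by a power of $\exp\int dx\,w/B$. This is the ratio of the radii at the two ends, and so is again a boundary term. A reduction to Wiener measure is known for homogeneous cosmologies in quadratic gravity~\cite{BS}.

The boundary terms, the galaxy and any exterior observation only reweight the end values and the length of the interval. The law on the shell is thus a mixture of bridges of Eq.~\eqref{eq:sde}, and these have the same quadratic variation as the diffusion itself. Now $v^2=d\ln N/d\ln r=1+B_x/2w$, so the noise part of $dv^2$ is
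\begin{equation}
\frac{(2+v^2)\,\xi_1-(1-v^2)\,\xi_2}{6w}\,dx .
\end{equation}
Inserting the two intensities and using $w^{-2}|dx/dr|=N^{-1}(g^{rr})^{-3/2}$ gives Eq.~\eqref{eq:qv}. In the weak field it reduces to $(3-8\beta)/[32\pi\alpha(1-3\beta)]$, which is also the rate obtained from the Brownian bridge of Appendix~\ref{app:sphere}.

\end{document}
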